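\documentclass{amsart}
\usepackage{amsmath,amssymb,bm,tikz-cd}

\newcommand{\catC}{\mathbf{C}}
\newcommand{\catD}{\mathbf{D}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\GP}{\mathsf{GP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pc}{\mathbin{\dot{+}}}
\newcommand{\tens}{\mathbin{\widehat{\otimes}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ob}[1]{{\bm{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Phased Coproducts without Associativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tull showed that a category with finite monic phased coproducts, transitive
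phases and a phase generator is a quotient of a category with ordinary
coproducts. We give a simpler proof, which needs neither the associativity of
phased coproducts nor their uniqueness up to isomorphism. Both halves of the
universal property come from a single split epimorphism. We also shorten the
proof of the monoidal form of the theorem, by writing down its unitors
explicitly.
\end{abstract}

\maketitle

\section{Introduction}

Identifying morphisms that differ by a `trivial' automorphism tends to destroy
colimits. Suppose that linear maps out of Hilbert spaces $H$ and $K$ are each
known only up to a factor of modulus one. They do not in general determine a
map out of $H\oplus K$, even up to such a factor, because their relative phase
has been lost. What survives of the direct sum is a \emph{phased coproduct}
$H\pc K$ in the sense of Tull~\cite{Tull}.

The main theorem of that article, \cite[Theorem~4.3]{Tull}, says that the loss
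can be undone. From a suitable category $\catC$ with phased coproducts one
builds a category $\GP(\catC)$ with ordinary coproducts, such that
\[
\catC\simeq\GP(\catC)/{\sim}.
\]
For monoidal categories this becomes a one-to-one correspondence
\cite[Corollary~5.14]{Tull}. The theorem appears again in
\cite[Theorem~5.15]{Thesis}, and the construction is used to reconstruct
quantum theory in~\cite{Reconstruction}.

The only earlier proof we know of is Tull's, and it rests on a structure theory
for phased coproducts. He shows that they are unique up to isomorphism, that
they are associative, and that a phased initial object is initial and a unit
for $\pc$ \cite[Lemma~2.2, Propositions~2.4 and~2.5]{Tull}. The proof then
regroups phased coproducts of three and four summands, appealing to
associativity three times.

Here we prove the same theorem with none of this theory. The intended coproduct
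of $A\pc I$ and $B\pc I$ is a retract
\[
\begin{tikzcd}
(A\pc I)\pc(B\pc I) \arrow[r,shift left,"q"] &
(A\pc B)\pc I \arrow[l,shift left,"s"]
\end{tikzcd}
\]
and we do all the work in the object on the left. Copairings are constructed
there and carried across by $s$, and they are compared there by means of $q$.
Only binary and empty phased coproducts occur, and nothing is regrouped. The
preparation consists of two lemmas, each with a proof of a few lines.

In the monoidal case, Tull obtains the unit of $\GP(\catC)$ from a criterion of
Kock~\cite{Kock}, verified by a calculation with string diagrams. We give
formulae for the unitors instead, and the triangle equation takes one line. A
single formula for phases then supplies both the phase generator and the global
phases.

The definitions, the construction $\GP$ and both theorems are Tull's, and so are
several steps that we keep. These are credited where they occur, with the
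numbering of the arXiv version of~\cite{Tull}. No result of that article is
assumed.

\subsection*{Future work}
We do not revisit the variants for biproducts, compact categories and dagger
categories in \cite[Sections~6--8]{Tull}. It would be interesting to know how
far they too can be shortened.

\subsection*{Structure of article}
Section~\ref{sec:lifting} contains the two lemmas, and Section~\ref{sec:main}
completes the proof of the main theorem. Section~\ref{sec:monoidal} treats the
monoidal correspondence.

\section{Phased Coproducts and Lifting}\label{sec:lifting}

We write composition as juxtaposition. Fix a family of \emph{coprojections}
$\kappa_k\colon A_k\to X$. The \emph{restrictions} of $f\colon X\to Z$ are the
morphisms $f\kappa_k$, and $f\approx g$ means that $f$ and $g$ have the same
restrictions. We call $X$ a \emph{weak coproduct} when every family
$(A_k\to Z)$ occurs as the restrictions of some morphism. If each $A_k$ is
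itself a weak coproduct, then $X$ is a weak coproduct of all their summands, as
one sees by extending in two stages.

\begin{definition}
A \emph{phase} of $X$ is an endomorphism $U\approx\id_X$. A weak coproduct $X$
is a \emph{phased coproduct} if, whenever $f\approx g$, there is a phase $U$
with $f=gU$. Phased coproducts are called \emph{monic} if their coprojections
are monomorphisms.
\end{definition}

We write $A\pc B$ for a binary phased coproduct; the order of the summands is
immaterial. The empty family is allowed, and then $f\approx g$ holds for all
parallel $f,g$. The phases of a phased coproduct form a group: each phase $U$
has a phase as right inverse because $\id\approx U$, and a monoid with right
inverses is a group.

\begin{example}\label{ex:hilb}
Let $\Hilb_\sim$ be the category of Hilbert spaces and bounded linear maps taken
up to a factor $e^{i\theta}$. Direct sums are phased coproducts in it, and the
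phases of $H\oplus K$ are the classes of the maps
$\id_H\oplus e^{i\theta}\id_K$.
\end{example}

Our first lemma says that factorisations can be found one summand at a time.
A version of it is used for monoidal categories in \cite[Lemma~5.7]{Tull}.

\begin{lemma}[Lifting]\label{lem:lift}
Let $X$ be a phased coproduct of $(A_k)$. Suppose that $f\colon X\to Z$,
$g\colon Y\to Z$ and $l_k\colon A_k\to Y$ satisfy $f\kappa_k=gl_k$ for all $k$.
Then $f=gl$ for some $l\colon X\to Y$ with restrictions $l_k$.
\end{lemma}

\begin{proof}
Take any $l'$ with restrictions $l_k$. Then $f\approx gl'$, so $f=gl'U$ for a
phase $U$. Put $l=l'U$.
\end{proof}

The second provides all the monomorphisms that we need.

\begin{lemma}\label{lem:mono}
In a category with monic binary phased coproducts, let $(y_k\colon Y_k\to Y)$ be
a weak coproduct whose indices include $1$ and $2$. Then any
$m\colon Y_1\pc Y_2\to Y$ with restrictions $y_1,y_2$ is monic.
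\end{lemma}

\begin{proof}
Write $M=Y_1\pc Y_2$. Choose $e\colon Y\to M\pc Y$ with $ey_k=\kappa_M\kappa_k$
for $k=1,2$ and $ey_k=\kappa_Yy_k$ for the other $k$. Then $em\approx\kappa_M$,
so $em=\kappa_MU$ for a phase $U$. This is monic, and hence so is $m$.
\end{proof}

\section{From Lifting to Coproducts}\label{sec:main}

We next recall the terms in which the theorem is stated. A morphism $f$ between
phased coproducts with the same index set is \emph{diagonal} if
$f\kappa_k=\kappa_kf_k$ for some morphisms $f_k$, its \emph{components}. A
\emph{codiagonal} is a morphism $\nabla\colon I\pc I\to I$ whose restrictions
are both $\id_I$.

\begin{definition}
Phases are \emph{transitive} if, for each diagonal $f\colon A\pc B\to C\pc D$
and each phase $V$ of its domain, there is a phase $W$ of its codomain with
$fV=Wf$. An object $I$ is a \emph{phase generator} if the following hold for all
phases $V$ of $I\pc I$ and $U$ of $A\pc B$:
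\begin{itemize}
\item[(G1)] if $\nabla V=\nabla$ for a codiagonal $\nabla$, then $V=\id$;
\item[(G2)] if $Um=m$ for a diagonal monomorphism
$m\colon I\pc I\to A\pc B$, then $U=\id$.
\end{itemize}
\end{definition}

As phases form groups, (G1) and (G2) are equivalent to the two cancellation laws
of \cite[Definition~4.2]{Tull}.

\begin{definition}
A \emph{choice of trivial isomorphisms} on a category $\catD$ consists of
subgroups $\TT_A\leq\mathrm{Aut}(A)$ such that $\TT_Bf\subseteq f\TT_A$ for
every $f\colon A\to B$. The quotient $\catD/{\sim}$ identifies
$f,g\colon A\to B$ when $f\in g\TT_A$.
\end{definition}

\begin{definition}
Suppose that $\catC$ has finite monic phased coproducts, and fix an object $I$.
An object of $\GP(\catC)$ is a phased coproduct $\ob A=A\pc I$, together with
its coprojections. A morphism $f\colon\ob A\to\ob B$ is a morphism of $\catC$
such that
\[
f\kappa_A=\kappa_B[f],\qquad f\kappa_I=\kappa_I
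\]
for some $[f]\colon A\to B$. Since $\kappa_B$ is monic, $[f]$ is unique, and we
obtain a functor $[-]\colon\GP(\catC)\to\catC$ sending $\ob A$ to $A$.
\end{definition}

This functor is surjective on objects, and it is full because $\ob A$ is a weak
coproduct.

\begin{theorem}[Tull]\label{thm:main}
Suppose that $\catC$ has finite monic phased coproducts, that its phases are
transitive, and that $I$ is a phase generator. Then $\GP(\catC)$ has finite
coproducts with monic coprojections. The groups $\TT_{\ob A}$ of phases of
$\ob A$ are a choice of trivial isomorphisms on it, and $[-]$ induces an
equivalence $\GP(\catC)/{\sim}\simeq\catC$.
\end{theorem}

\begin{proof}
\emph{The quotient.} For parallel morphisms of $\GP(\catC)$ we have
\[
[f]=[g]\iff f\approx g\iff f\in g\TT_{\ob A}.
\]
Since $[Uf]=[f]$ for each phase $U$ of the codomain, the $\TT_{\ob A}$ are a
choice of trivial isomorphisms. The induced functor
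$\GP(\catC)/{\sim}\to\catC$ is faithful, full and surjective on objects.

\emph{The initial object.} Let $0$ be an empty phased coproduct and
$\ob 0=0\pc I$. There is a morphism $\ob 0\to\ob A$ because there is one
$0\to A$. For any $z\colon0\to I$ we have $\kappa_0\approx\kappa_Iz$, so
$\kappa_0$ factors through $\kappa_I$. By Lemma~\ref{lem:lift} so does
$\id_{\ob 0}$. Thus $\kappa_I$ is epic, and the morphism $\ob 0\to\ob A$ is
unique.

\emph{The retraction.} Given $\ob A$ and $\ob B$, put $N=A\pc B$ and
$\ob N=N\pc I$. Choose $i\colon\ob A\to\ob N$ and $j\colon\ob B\to\ob N$ in
$\GP(\catC)$ with $[i]=\kappa_A$ and $[j]=\kappa_B$. Both are monic by
Lemma~\ref{lem:mono}, since $\ob N$ is a weak coproduct of $A,B,I$. We will show
that they form a coproduct.

In $\catC$, let $T=\ob A\pc\ob B$ have coprojections $a,b$, and choose
$q\colon T\to\ob N$ with $qa=i$ and $qb=j$. Apply Lemma~\ref{lem:lift} twice.
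First $\kappa_N=qn$ for some $n\colon N\to T$ with restrictions
$a\kappa_A,b\kappa_B$. Then $\id_{\ob N}=qs$ for some $s\colon\ob N\to T$ with
restrictions $n,a\kappa_I$. We have $si\approx a$, so $si=aU$ for a phase $U$.
Applying $q$ gives $i=iU$, so $U=\id$. In summary,
\begin{equation}\label{eq:s}
qs=\id,\qquad si=a,\qquad sj\kappa_I=a\kappa_I,\qquad sj\kappa_B=b\kappa_B.
\end{equation}
The last two equations say that $sj\colon I\pc B\to\ob A\pc\ob B$ is diagonal.

\emph{Existence of copairings.} Given $f\colon\ob A\to\ob C$ and
$g\colon\ob B\to\ob C$ in $\GP(\catC)$, choose $t\colon T\to\ob C$ with $ta=f$
and $tb=g$. Since $f\kappa_I=g\kappa_I$, \eqref{eq:s} gives $g\approx tsj$, so
$g=tsjV$ for a phase $V$. By transitivity $sjV=Wsj$ for a phase $W$ of $T$. Then
$h=tWs$ satisfies
\[
hi=tWa=f,\qquad hj=tsjV=g.
\]
It lies in $\GP(\catC)$: we have $h\kappa_I=f\kappa_I=\kappa_I$, and $h\kappa_N$
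factors through $\kappa_C$ by Lemma~\ref{lem:lift}, its restrictions being
$\kappa_C[f]$ and $\kappa_C[g]$.

\emph{Uniqueness of copairings.} If $h'$ is another copairing then
$h'q\approx hq$, so $h'q=hqU$ for a phase $U$ of $T$. Let
$d\colon I\pc I\to T$ have restrictions $a\kappa_I,b\kappa_I$. It is diagonal,
and it is monic by Lemma~\ref{lem:mono}, since $T$ is a weak coproduct of
$A,I,B,I$. As $Ud\approx d$, we have $Ud=dV$ for a phase $V$. By
Lemma~\ref{lem:lift}, $qd=\kappa_I\nabla$ for a codiagonal $\nabla$. Hence
\[
\kappa_I\nabla=h'qd=hqUd=hqdV=\kappa_I\nabla V.
\]
Cancelling $\kappa_I$, we get $V=\id$ from (G1), and then $U=\id$ from (G2).
So $h'=h'qs=hqs=h$.

Iterating gives all finite coproducts, whose coprojections are composites of
monic ones.
\end{proof}

\begin{remark}
Testing a phase on two copies of $I$, as in the uniqueness step, is Tull's
argument, with Lemma~\ref{lem:mono} in place of associativity. He also corrects
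a phase by transitivity to prove existence. He does so in $\ob N$, which must
first be recognised as a phased coproduct of $\ob A$ and $B$. The section $s$
lets us make the correction in $T$, whose required decomposition is its
definition.
\end{remark}

\section{The Monoidal Case}\label{sec:monoidal}

From now on $\catC$ is monoidal and $I$ is its unit. As the coherence theorem
permits \cite[VII.2]{MacLane}, we omit the associators and unitors of $\catC$
from formulae. Those of $\GP(\catC)$ are always written out.

\begin{definition}
Phased coproducts are \emph{distributive} if, for every $X=A\pc B$ and every
object $C$, the morphisms $\id_C\otimes\kappa_A$ and $\id_C\otimes\kappa_B$ make
$C\otimes X$ a phased coproduct, each of whose phases is $\id_C\otimes U$ for a
phase $U$ of $X$; and likewise for $X\otimes C$.
\end{definition}

We need one more elementary fact, a variant of \cite[Lemma~2.2]{Tull}.

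\begin{lemma}\label{lem:iso}
A diagonal morphism $f$ with invertible components is invertible. In particular
$[-]$ reflects isomorphisms.
\end{lemma}

\begin{proof}
Take a diagonal $g$ with the inverse components. Then $fg$ and $gf$ are phases,
hence invertible. So $f$ is invertible, and $f^{-1}$ is diagonal with the
inverse components.
\end{proof}

The tensor and associator below are defined, and their laws checked, as in
\cite[Theorem~5.8]{Tull}. The treatment of the unit is new.

\begin{proposition}\label{prop:monoidal}
If $\catC$ has distributive monic finite phased coproducts, then $\GP(\catC)$
has a monoidal structure for which $[-]$ is strict monoidal.
\end{proposition}

\begin{proof}
Choose $\ob I=I\pc I$ and a codiagonal $\nabla\colon\ob I\to I$. For each pair
$\ob A,\ob B$ choose $\ob A\tens\ob B=(A\otimes B)\pc I$ and a morphism
\[
c\colon\ob A\tens\ob B\to\ob A\otimes\ob B
\quad\text{with restrictions}\quad
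\kappa_A\otimes\kappa_B,\ \ \kappa_I\otimes\kappa_I.
\]
For any bracketed $\tens$-product $X$ of $\ob A_1,\dots,\ob A_n$, iterating $c$
gives $c_X\colon X\to\ob A_1\otimes\dots\otimes\ob A_n$. By distributivity the
codomain is a weak coproduct of $2^n$ tensor products of summands, and $c_X$
restricts to two of its coprojections. So $c_X$ is monic by
Lemma~\ref{lem:mono}.

Define the tensor of morphisms, the associator and the unitors by
\begin{align*}
c(f\tens g)&=(f\otimes g)c, &
(\id\otimes c)c\,\hat\alpha&=(c\otimes\id)c,\\
\hat\lambda&=(\nabla\otimes\id)c, &
\hat\rho&=(\id\otimes\nabla)c.
\end{align*}
The first two equations have solutions in $\GP(\catC)$ with
$[f\tens g]=[f]\otimes[g]$ and $[\hat\alpha]=\alpha$ by Lemma~\ref{lem:lift},
and these are unique because the $c_X$ are monic. Computing restrictions shows
that $\hat\lambda$ and $\hat\rho$ lie in $\GP(\catC)$, with
$[\hat\lambda]=\lambda$ and $[\hat\rho]=\rho$. By Lemma~\ref{lem:iso},
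$\hat\alpha$, $\hat\lambda$ and $\hat\rho$ are invertible.

Uniqueness makes $\tens$ a functor, and the first equation makes the unitors
natural. Composed with the monic $(\id\otimes c)c$, both sides of the naturality
square for $\hat\alpha$ become $(f\otimes g\otimes h)(c\otimes\id)c$. Each edge
$e\colon X\to Y$ of the pentagon satisfies $c_Ye=c_X$ by the first two
equations, so the pentagon commutes. The triangle follows by cancelling $c$ from
\[
c(\id\tens\hat\lambda)\hat\alpha
=(\id\otimes\nabla\otimes\id)(\id\otimes c)c\,\hat\alpha
=(\id\otimes\nabla\otimes\id)(c\otimes\id)c
=c(\hat\rho\tens\id).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:choices}
The choices do not matter. Given others $c',\nabla'$, Lemma~\ref{lem:lift} gives
diagonal $\varphi,\psi$ with identity components such that $c\varphi=c'$ and
$\nabla\psi=\nabla'$. They are invertible by Lemma~\ref{lem:iso}. Cancelling the
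$c_X$ shows that $\varphi$ is natural and compatible with the associators. Also
$\hat\rho\,\varphi(\id\tens'\psi)=(\id\otimes\nabla\psi)c'=\hat\rho'$, and
similarly on the left. So the identity functor is a monoidal isomorphism between
the two structures.
\end{remark}

For the next two lemmas, suppose that $\catC$ has distributive monic finite
phased coproducts with transitive phases. Let $X=A\pc B$ and $\ob I=I\pc I$ be
any phased coproducts, and $\nabla\colon\ob I\to I$ any codiagonal. By
Lemma~\ref{lem:lift} there is a morphism $\delta\colon X\to X\otimes\ob I$ with
\begin{equation}\label{eq:delta}
\delta\kappa_A=\kappa_A\otimes\kappa_1,\qquad
\delta\kappa_B=\kappa_B\otimes\kappa_2,\qquad
(\id\otimes\nabla)\delta=\id.
\end{equation}
The idea of using such a morphism comes from \cite[Lemma~5.10]{Tull}.

\begin{lemma}\label{lem:formula}
For any $\delta$ satisfying~\eqref{eq:delta}, each phase $U$ of $X$ equals
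$(\id\otimes\nabla u)\delta$ for some phase $u$ of $\ob I$.
\end{lemma}

\begin{proof}
By distributivity $X\otimes\ob I$ is a phased coproduct $X\pc X$ with phases
$\id\otimes u$, and $\delta$ is diagonal into it. Transitivity gives
$\delta U=(\id\otimes u)\delta$ for some $u$. Now apply $\id\otimes\nabla$.
\end{proof}

\begin{lemma}\label{lem:generator}
The unit $I$ is a phase generator.
\end{lemma}

\begin{proof}
Let $m\colon\ob I\to X$ be a diagonal monomorphism, and let $U,V$ be phases with
$Um=mV$ and $\nabla V=\nabla$. We show that $U=\id$. The case $m=\id$ is then
(G1), and the case $V=\id$ is (G2).

Write $U=(\id\otimes\nabla u)\delta$. By Lemma~\ref{lem:lift},
$\delta m=(m\otimes\id)\gamma$ for some $\gamma\colon\ob I\to\ob I\otimes\ob I$
with restrictions $\kappa_k\otimes\kappa_k$. Apply $\id\otimes\nabla$ and
$\id\otimes\nabla u$ to this equation and cancel $m$, to get
\[
\id=(\id\otimes\nabla)\gamma,\qquad V=(\id\otimes\nabla u)\gamma.
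\]
Composing with $\nabla$ gives $\nabla=\nabla W$ and $\nabla V=\nabla uW$, where
$W=(\nabla\otimes\id)\gamma$ is a phase. Since $\nabla V=\nabla$ and $W$ is
invertible, $\nabla u=\nabla$. So $U=(\id\otimes\nabla)\delta=\id$.
\end{proof}

In a monoidal category, the scalars $u\colon I\to I$ act on morphisms from the
left and from the right. The families $u\cdot\id$ and $\id\cdot u$ are natural
endomorphisms of the identity functor, and both equal $u$ at $I$.

\begin{definition}
A \emph{choice of global phases} on a monoidal category $\catD$ is a group $\PP$
of invertible scalars which are \emph{central}, meaning that $u\cdot f=f\cdot u$
for all $f$. The quotient $\catD_\PP$ identifies $f$ with $u\cdot f$ for each
$u\in\PP$. Centrality ensures that it inherits the monoidal structure.
\end{definition}

We can now prove the correspondence. The centrality argument and the functor $F$
below follow \cite[Lemma~5.12, Corollary~5.14]{Tull}.

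\begin{theorem}[Tull]\label{thm:monoidal}
Up to monoidal equivalence, the constructions $\catC\mapsto\GP(\catC)$ and
$(\catD,\PP)\mapsto\catD_\PP$ are mutually inverse between
\begin{itemize}
\item monoidal categories $\catC$ whose finite phased coproducts exist and are
distributive and monic, with transitive phases;
\item monoidal categories $\catD$ whose finite coproducts exist and are
distributive and monic, equipped with global phases $\PP$.
\end{itemize}
The global phases of $\GP(\catC)$ are the phases of $\ob I$.
\end{theorem}

\begin{proof}
Start with $\catC$. By Proposition~\ref{prop:monoidal},
Lemma~\ref{lem:generator} and Theorem~\ref{thm:main}, $\GP(\catC)$ is monoidal
with monic finite coproducts, and $[-]$ takes the binary coproducts we
constructed to phased coproducts. It therefore takes the canonical morphism
\[
\ob C\tens\ob A+\ob C\tens\ob B\to\ob C\tens(\ob A+\ob B)
\]
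to a diagonal morphism with identity components. By Lemma~\ref{lem:iso} the
canonical morphism is invertible, and likewise on the other side. So coproducts
are distributive.

Let $\PP$ be the group of phases of $\ob I$. For $u\in\PP$ we have
$[\id_{\ob A}\cdot u]=\id_A$, so $\id_{\ob A}\cdot u$ is a phase. Moreover
\[
\id_{\ob A}\cdot u=\hat\rho(\id\tens u)\hat\rho^{-1}
=(\id\otimes\nabla u)\,c\hat\rho^{-1},
\]
and $\delta=c\hat\rho^{-1}$ satisfies~\eqref{eq:delta}. By
Lemma~\ref{lem:formula}, every phase of $\ob A$ has this form. Symmetrically,
the phases of $\ob A$ are exactly the morphisms $u\cdot\id_{\ob A}$. Given
$u\in\PP$, we thus have $u\cdot\id=\id\cdot v$ on $\ob A+\ob I$ for some
$v\in\PP$. Restricting along the monic coprojections gives first $u=v$ and then
$u\cdot\id_{\ob A}=\id_{\ob A}\cdot u$. So $\PP$ is central and
$\GP(\catC)_\PP=\GP(\catC)/{\sim}$. The equivalence of Theorem~\ref{thm:main} is
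monoidal because $[-]$ is.

Now start with $(\catD,\PP)$, and abbreviate $u\cdot\id$ to $u$. Two morphisms
$h,h'$ out of a finite coproduct $\sum A_k$ have the same restrictions in
$\catD_\PP$ exactly when $h'=h\sum u_k$ for some $u_k\in\PP$. So $\sum A_k$
becomes a phased coproduct, whose phases are the classes of the $\sum u_k$. By
Lemma~\ref{lem:iso} every finite phased coproduct in $\catD_\PP$ is isomorphic
to one of these, compatibly with coprojections, so it suffices to check the
axioms on them. They are monic, since $\kappa f=u\cdot\kappa g$ implies
$f=u\cdot g$. Diagonal morphisms are the classes of sums $f+g$, and
$(f+g)(u+v)=(u+v)(f+g)$ gives transitivity. Finally $C\otimes(A+B)$ is a
coproduct in $\catD$ on which $u+v$ acts as $\id_C\otimes(u+v)$, by centrality.
This and its mirror image give distributivity.

Define $F\colon\catD\to\GP(\catD_\PP)$ by $FA=A+I$, with $Ff$ the class of
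$f+\id_I$. Every morphism $FA\to FB$ is the class of some $f+u$ with $u\in\PP$,
and so equals $F(u^{-1}\cdot f)$. If $f+\id_I=u\cdot(g+\id_I)$ then $u=\id_I$
and $f=g$, since coprojections are monic. Thus $F$ is full and faithful, and it
is essentially surjective by Lemma~\ref{lem:iso}. It carries $\PP$ onto the
phases of $FI$.

By Remark~\ref{rem:choices} we may take $\ob I=FI$ and
$FA\tens FB=F(A\otimes B)$, with $\nabla$ and $c$ the classes of the canonical
morphisms of $\catD$. Comparing restrictions in $\catD$ shows that
$F(f\otimes g)$, $F\alpha$, $F\lambda$ and $F\rho$ satisfy the four defining
equations in Proposition~\ref{prop:monoidal}. So $F$ is a monoidal equivalence
matching the global phases. Both constructions use only structure preserved by
such equivalences, which completes the proof.
\end{proof}

\begin{remark}
As in \cite[Definition~5.1]{Tull}, distributivity refers to binary sums. If one
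also asks that tensoring preserve empty sums, this passes across the
correspondence too. Indeed $\catD\to\catD_\PP$ preserves initial objects, and
$(C\otimes0)\pc I$ is initial in $\GP(\catC)$ whenever $C\otimes0$ is an empty
phased coproduct, by the proof of Theorem~\ref{thm:main}.
\end{remark}

\begin{example}
For Example~\ref{ex:hilb}, the theorem recovers Tull's equivalence
$\Hilb\simeq\GP(\Hilb_\sim)$, which sends $f$ to the class of
$f\oplus\id_{\mathbb C}$. Here $T=(H\oplus\mathbb C)\oplus(K\oplus\mathbb C)$.
We may take $q$ to add the two copies of $\mathbb C$, and $s$ to select the
first of them.
\end{example}

\end{document}
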